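\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Equivalent martingale measures for moving averages\\ of arbitrary L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary real L\'evy process we characterize the moving averages that admit an equivalent martingale measure. The criterion is that a Cram\'er transform of the driving process is integrable along the drift. It is equivalent to the absence of unbounded profits with bounded risk, and it yields a measure under which the moving average is a square integrable martingale. In dimension two the equivalence of these no-arbitrage conditions fails.

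The main case is that of jumps of one sign, where the answer depends on the sign of the derivative of the kernel. For a spectrally positive $\alpha$-stable process with $\alpha\in(1,2)$, the positive part of the derivative must satisfy a condition with the conjugate exponent $\alpha/(\alpha-1)$.
\end{abstract}

\section{Introduction and a main result}

By the fundamental theorem of asset pricing \cite{DS}, absence of arbitrage is a question about equivalent changes of measure. For L\'evy models the question has a complete answer: the usual no-arbitrage conditions coincide and can be read off from the triplet, see Kardaras \cite{Kar} and the references there. The purpose of this paper is to answer it for L\'evy-driven moving averages, which are in general not Markov processes.

Let $L=(L_t)_{t\in\R}$ be a non-deterministic real L\'evy process with $L_0=0$ and triplet $(c,F,b)$ relative to $h(x)=x\1_{\{|x|\le1\}}$. Here $c$ is the Gaussian variance and $F$ is the L\'evy measure. Let $(\F_t)_{t\ge0}$ be the usual augmentation of $\sigma(L_s:s\le t)$, and fix $T>0$. We study
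\begin{equation}\label{MA}
X_t=\int_{-\infty}^t\varphi(t-s)\,dL_s ,
\end{equation}
where $\varphi:\R_+\to\R$ is not a null function and the integral exists in the sense of \cite{RR}. Statements about $\varphi$ and about paths refer to suitable versions, and absolute continuity is meant on compact intervals.

An \emph{equivalent martingale measure} (EMM) is a probability $\Q\sim\P$ under which $(X_t)_{t\in[0,T]}$ is a local martingale. The process satisfies \emph{no unbounded profit with bounded risk} (NUPBR) if it is a semimartingale on $[0,T]$ and the terminal values of the stochastic integrals $H\cdot X\ge-1$ are bounded in probability. For general semimartingales, NUPBR is strictly weaker than the existence of an EMM, see \cite{KK}. The Gaussian case was settled in \cite[Theorem~4.5]{Ch}.

\begin{theorem}[P. Cheridito]\label{Gauss}
If $L$ is a Brownian motion, an EMM exists exactly when $\varphi$ is absolutely continuous, $\varphi(0)\ne0$ and $\varphi'\in L^2(\R_+)$.
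\end{theorem}

Basse-O'Connor, Nielsen and Pedersen \cite{BNP} proved a non-Gaussian counterpart. They assume that $L$ has unbounded variation, that $F$ satisfies a moment or regular variation condition at infinity, and that $L$ has jumps of both signs. If the jumps are unbounded in both directions, they show that an EMM exists exactly when $X$ is a semimartingale and $\varphi(0)\neq0$. For bounded jumps they give a sufficient condition. Their closing remark explains why the construction fails when all jumps have the same sign. For such drivers we know only of results for special models, such as the one of Benth and Ortiz-Latorre \cite{BO} on Ornstein--Uhlenbeck processes driven by a subordinator with an exponential moment.

The difficulty is the following. If $c=0$ and $L$ only jumps upwards, a positive drift can be cancelled only by suppressing jumps. The cost of doing so can grow arbitrarily fast with the drift, and every suppressed jump alters the future drift through $\varphi'$. To measure the cost, put
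\[
\Theta=\{\theta\in\R:\theta x\ge0\text{ for }F\text{-a.e. }x\},\qquad \psi(\theta)=\log\E\big[e^{-\theta L_1}\big],\quad\theta\in\Theta,
\]
and define the Cram\'er transform
\begin{equation}\label{rate}
I(y)=\max_{\theta\in\Theta}\,\big(\theta y-\psi(\theta)\big),\qquad y\in\R,
\end{equation}
with $I(y)=\infty$ if the maximum is not attained. Our main result makes no further assumption on $L$ or $\varphi$.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $(X_t)_{t\in[0,T]}$ is a square integrable martingale under some $\Q\sim\P$.
\item $X$ admits an EMM.
\item $X$ satisfies NUPBR.
\item The kernel $\varphi$ is absolutely continuous, $\varphi(0)\neq0$, and there is a predictable process $Y$ with integrable paths such that, almost surely,
\begin{equation}\label{criterion}
X_t=X_0+\varphi(0)\Big(L_t+\int_0^tY_s\,ds\Big),\quad t\in[0,T],\qquad\text{and}\qquad\int_0^TI(Y_t)\,dt<\infty .
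\end{equation}
\end{enumerate}
\end{theorem}

No free lunch with vanishing risk lies between (ii) and (iii), so it is equivalent to these statements too. By stationarity, (iv) does not depend on $T$.

For a Brownian motion $I(y)=y^2/2c$. If $L$ has jumps of both signs, then $I\equiv0$, and this is the easy case of the theorem. For jumps of one sign, the integral in \eqref{criterion} gives an obstruction that is not visible in the semimartingale property. The stable processes show what it looks like.

\begin{corollary}\label{stable}
Let $L$ be $\alpha$-stable with only positive jumps.
\begin{enumerate}[(a)]
\item If $\alpha\in(1,2)$, then $X$ admits an EMM if and only if $\varphi$ is absolutely continuous, $\varphi(0)\ne0$, and $k=\varphi'/\varphi(0)$ satisfies
\[
\int_0^\infty|k(t)|^\alpha dt<\infty\qquad\text{and}\qquad\sum_{n=0}^\infty\Big(\int_n^{n+1}k^+(t)^{\frac{\alpha}{\alpha-1}}\,dt\Big)^{\alpha-1}<\infty .
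\]
\item If $\alpha\in(0,1)$, then $X$ admits an EMM if and only if $\varphi$ is absolutely continuous and monotone.
\end{enumerate}
\end{corollary}

The substance of Theorem~\ref{main} is the implication (iv)$\Rightarrow$(i). Condition \eqref{criterion} provides no moment of $\int I(Y_t)\,dt$, so we do not apply a criterion of Novikov type to a fixed density. Instead we build the measure in stages, each of which fails with probability at most $1/4$, however unfavourable the past is. Within a stage, very small jumps are used to imitate a change of drift.

Section~\ref{further} turns \eqref{criterion} into conditions on the kernel and gives a counterexample in dimension two. Section~\ref{prelim} collects the standard facts that we use, and Section~\ref{proofs} contains the proofs.

\section{Further main results}\label{further}

When $\varphi$ is absolutely continuous and $\varphi(0)\ne0$, we write $k=\varphi'/\varphi(0)$. For a function $f$ put
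\[
\mathscr N(f)=c\int f(t)^2dt+\iint\big((xf(t))^2\wedge1\big)F(dx)\,dt .
\]

\begin{theorem}\label{test}
Suppose that $I$ is finite and that, for some constant $C$,
\begin{equation}\label{submult}
1+I(y+z)\le C(1+I(y))(1+I(z)),\qquad y,z\in\R .
\end{equation}
Let $G(y)=1+|y|+I(y)$. Then $X$ admits an EMM if and only if $\varphi$ is absolutely continuous, $\varphi(0)\ne0$, $\mathscr N(k)<\infty$, and the functions
\[
a_n(x)=\int_n^{n+1}G(xk(t))\1_{\{|xk(t)|>1\}}\,dt,\qquad n\ge0,
\]
satisfy
\begin{equation}\label{onejump}
a_n<\infty\ \ F\text{-a.e. for every }n\qquad\text{and}\qquad\sum_{n=0}^\infty\int(a_n\wedge1)\,dF<\infty .
\end{equation}
\end{theorem}

\begin{remark}
Assumption \eqref{submult} is trivial if $I\equiv0$. If $L$ has no negative jumps, it holds in each of the following cases.
\begin{itemize}
\item $c>0$. Then $1+I(y)\asymp1+(y^+)^2$.
\item $c=0$ and $x\mapsto F((x,\infty))$ is regularly varying at $0$ with index $-\alpha\in(-2,-1)$. Then $\psi$ and $I$ are regularly varying at $\infty$ with indices $\alpha$ and $\alpha/(\alpha-1)$.
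\item $c=0$ and $F(dx)=\eta x^{-2}e^{-qx}dx$ with $\eta>0$, $q\ge0$. Then $\psi''(\theta)=\eta/(\theta+q)$ and $1+I(y)\asymp1+e^{y/\eta}$. This covers the index $\alpha=1$ omitted in Corollary~\ref{stable}.
\end{itemize}
In the first two cases nothing is assumed about the large jumps.
\end{remark}

The function $I$ takes the value $\infty$ exactly when $L$ has bounded variation and jumps of one sign. This includes shot noise driven by a subordinator.

\begin{theorem}\label{subord}
Let $L$ have bounded variation and only positive jumps. If $X$ admits an EMM, then $\varphi$ is absolutely continuous and monotone. Conversely, let $\varphi$ have these two properties.
\begin{enumerate}[(a)]
\item If $F(\R)<\infty$, an EMM exists if and only if $\{\varphi'\neq0\}$ has infinite Lebesgue measure.
\item If $F(\R)=\infty$, an EMM exists whenever $\varphi'$ is bounded, or $|\varphi'|$ is bounded away from zero on some interval, or $L$ is stable.
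\end{enumerate}
\end{theorem}

Two situations are not covered by these two theorems: $I$ is finite but violates \eqref{submult}, or none of the alternatives in Theorem~\ref{subord}(b) holds. Theorem~\ref{main} applies there as well, but we do not reduce \eqref{criterion} to an integral test on the kernel.

\begin{example}
Let $L$ be as in Corollary~\ref{stable}(a), and let $\varphi_\pm(t)=(1\pm t^H)e^{-t}$ with $H\in(0,1)$. For $\varphi_-$ an EMM exists if and only if $H>1-1/\alpha$, which is also the threshold for a symmetric driver \cite{BNP}. For $\varphi_+$ it exists if and only if $H>1/\alpha$. When $1-1/\alpha<H\le1/\alpha$, the kernel $\varphi_+$ gives a semimartingale (by Lemmas~\ref{paths} and~\ref{derivative}) with $\varphi_+(0)\neq0$ and no EMM.
\end{example}

Theorem~\ref{main} does not extend to vector-valued moving averages, even for smooth kernels and compound Poisson noise.

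\begin{example}
Let $(L^{(1)},L^{(2)},N)$ be a two-sided compound Poisson process of rate one with jumps $(v,v^2,1)$, where $v$ is standard normal. Take compactly supported $f_1,f_2\in C^1(\R_+)$ with $f_1(t)=1$ and $f_2(t)=t$ on $[0,T]$. Put
\[
X^{(1)}_t=\int_{-\infty}^tf_1(t-s)\,dL^{(1)}_s+\int_{-\infty}^tf_2(t-s)\,dN_s,\qquad X^{(2)}_t=\int_{-\infty}^te^{-(t-s)}dL^{(2)}_s>0 .
\]
On $[0,T]$ we have $dX^{(1)}=dL^{(1)}+Y\,dt$ and $dX^{(2)}=dL^{(2)}-X^{(2)}dt$. Here $Y_t=g_t+N_{t-}$, with $g$ continuous and $\F_0$-measurable.

Both drifts are cancelled if jumps arrive at the rate $\ell_t=1+2Y_t^2/X^{(2)}_{t-}$ and $v$ is normal with mean $-Y_t/\ell_t$ and variance $X^{(2)}_{t-}/\ell_t-Y_t^2/\ell_t^2>0$. Stopped when $\int\ell_t\,dt$ reaches $n$, this is an equivalent change of measure (see Section~\ref{prelim}). The stopping time exceeds $T$ with probability tending to one, so the pair satisfies NUPBR.

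Suppose that the pair is a $\sigma$-martingale under some $\Q\sim\P$, and now let $\ell$ be the $\Q$-intensity of $N$. The two drift equations and the Cauchy--Schwarz inequality give $\ell_t\ge Y_t^2/X_t^{(2)}$ a.e. Put $s=T/2$. For large $M$, the event $\{\sup|g|\le M,\ X_s^{(2)}\le M,\ N_s\ge n\}$ has positive probability for every $n$. On this event, for $n\ge2M+1$,
\[
\frac1n\ge\E_\Q\Big[\sum_{j=N_s+1}^{N_T}\frac1{j^2}\,\Big|\,\F_s\Big]=\E_\Q\Big[\int_s^T\frac{\ell_t\,dt}{(N_{t-}+1)^2}\,\Big|\,\F_s\Big]\ge\int_s^T\E_\Q\Big[\frac1{4X^{(2)}_t}\,\Big|\,\F_s\Big]dt\ge\frac T{8M}.
\]
The last step uses Jensen's inequality and the fact that $X^{(2)}$ is a $\Q$-supermartingale. Letting $n\to\infty$ gives a contradiction.
\end{example}

\section{Preliminaries}\label{prelim}

We write $L^c$ for the Brownian part of $L$ and $\mu$ for its jump measure, and we put $\nu(ds,dx)=ds\,F(dx)$ and $m_B=\int_B|x|\,F(dx)$. The kernels $\varphi$ and $k$ vanish on $(-\infty,0)$. The symbol $*$ denotes convolution on $\R_+$, and $C$ is a constant that may change from line to line.

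Suppose that we insert into $\mu$ finitely many independent points whose laws are absolutely continuous with respect to $\nu$, or that we delete all points in a set of finite $\nu$-measure. The law of the result is absolutely continuous with respect to that of $\mu$, so almost sure properties are preserved. Inserting $(s,x)$ adds $xf(s)$ to $\int f\,dL$. A functional of $\mu$ that is unchanged by insertions is almost surely constant. These facts follow from the Mecke formula and the Poincar\'e inequality, see \cite{LP}.

If $\mu$ has compensator $\lambda\nu$ and $W$ is predictable, then splitting $W$ at $|W|=1$ gives
\begin{equation}\label{L1}
\E\Big|\int W\,d(\mu-\lambda\nu)\Big|\le\sqrt a+2a,\qquad a=\E\int(|W|\wedge W^2)\,\lambda\,d\nu .
\end{equation}

For $0\le\kappa\in L^1[0,T]$ the resolvent $r=\sum_{j\ge1}\kappa^{*j}$ belongs to $L^1[0,T]$. Gronwall's inequality states that $f\le f_0+\kappa*f$ implies $f\le f_0+r*f_0$ for $f,f_0\in L^1$, and likewise with both inequalities reversed. Volterra equations with an integrable kernel and a Lipschitz nonlinearity have unique solutions in $L^1$, obtained by iteration.

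Now let $L$ be a centred, square integrable L\'evy process in some filtration, on a bounded time interval. A \emph{control} is a predictable pair $(\beta_t,\lambda_t(x))$ with $\lambda\ge0$. The value $(0,1)$ is called \emph{neutral}, and to \emph{stop} a control at $\tau$ is to make it neutral after $\tau$. The \emph{drift} and the \emph{size} of a control are
\[
d_t=c\beta_t+\int x(\lambda_t(x)-1)F(dx),\qquad v_t=c|\beta_t|+\int|x|\,|\lambda_t(x)-1|\,F(dx).
\]
Its \emph{cost} is the time integral of $v_t+c\beta_t^2+\int(1-\sqrt{\lambda_t})^2dF$. The control is \emph{bounded} if its cost is bounded by a constant. In that case
\begin{equation}\label{density}
\mathscr E\Big(\int_0^\cdot\beta\,dL^c+\int_0^\cdot\!\!\int(\lambda-1)\,d(\mu-\nu)\Big)
\end{equation}
is a martingale. Indeed, a nonnegative stochastic exponential is a martingale as soon as $\int(c\beta_t^2+\int(1-\sqrt{\lambda_t})^2dF)\,dt$ is bounded, see \cite[Theorem~8.25]{J} and \cite{LM}.

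Let $\Q\ll\P$ have density process \eqref{density}. By Girsanov's theorem \cite[Ch.~III]{JS}, under $\Q$ the compensator of $\mu$ is $\lambda\nu$, and $L-\int d_t\,dt$ is a local martingale with predictable quadratic variation $\int(c+\int x^2\lambda_t\,dF)\,dt$. Controls that agree up to $\tau$ give measures that agree on $\F_\tau$.

Finally, let two bounded controls $(\beta,\lambda)$ and $(\beta^0,\lambda^0)$, with $\lambda\le\lambda^0$, give measures $\Q$ and $\Q^0$. With $0/0=0$, we have for every event $E$
\begin{equation}\label{compare}
\int\Big(c(\beta_t-\beta^0_t)^2+\int\frac{(\lambda_t-\lambda_t^0)^2}{\lambda_t^0}\,dF\Big)dt\le2\quad\Longrightarrow\quad\Q(E)\le e\,\Q^0(E)^{1/2}.
\end{equation}
Indeed, $d\Q/d\Q^0=\mathscr E(M)$ for a $\Q^0$-martingale $M$ with $\langle M\rangle\le2$, and the second moment of $\mathscr E(M)$ is at most $e^2$.

\section{Proofs}\label{proofs}

The first lemma takes the place of Jensen's inequality when no moments are available. Its proof is the argument behind Jeulin's lemma \cite{Je}.

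\begin{lemma}\label{decouple}
Let $Z$ and $R$ be independent measurable processes on an interval, with $\P(R_t\ge0)\ge p>0$ for a.e.\ $t$. Let $J(t,y)\in[0,\infty]$ be measurable and nondecreasing in $y$. Then, for $a>0$,
\[
\P\Big(\int J(t,Z_t)\,dt>\frac{2a}p\Big)\le\frac2p\,\P\Big(\int J(t,Z_t+R_t)\,dt>a\Big).
\]
In particular, if the second integral is almost surely finite, so is the first.
\end{lemma}

\begin{proof}
Let $z$ be a path for which $E=\{\int J(t,z_t+R_t)\,dt\le a\}$ has probability at least $1-p/2$. Then
\[
a\ge\int J(t,z_t)\,\P(E\cap\{R_t\ge0\})\,dt\ge\frac p2\int J(t,z_t)\,dt .
\]
By Markov's inequality, the probability that $Z$ is not such a path is at most the right-hand side of the assertion.
\end{proof}

If $\mathscr N(k)<\infty$, let $\widetilde Y$ be a measurable version of the stationary process
\[
\widetilde Y_t=\int k(t-s)\,dL_s^c+\iint xk(t-s)\big(\mu-\1_{\{|xk(t-s)|\le1\}}\nu\big)(ds,dx).
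\]
For symmetric processes, results related to the next lemma can be found in \cite{BS,NS}.

\begin{lemma}\label{paths}
Let $\mathscr N(k)<\infty$, and let $G:\R\to[1,\infty)$ be continuous with $G(y+z)\le CG(y)G(z)$. Then $\int_0^TG(\widetilde Y_t)\,dt<\infty$ almost surely if and only if \eqref{onejump} holds for this $G$.
\end{lemma}

\begin{proof}
By stationarity the value of $T$ is irrelevant. Put $z_t(s,x)=xk(t-s)$ and $D_t=\{|z_t|>1\}$. The number $\nu(D_t)$ is finite and does not depend on $t$. We have $\widetilde Y_t=Y_t^0+\int_{D_t}z_t\,d\mu$, where $Y^0_t$ is independent of $\mu|_{D_t}$. The law of $Y^0_t$ does not depend on $t$, and its L\'evy measure has bounded support. Since $G$ grows at most exponentially, $\E G(Y_t^0)<\infty$ by \cite[Theorem~25.17]{Sa}.

Assume \eqref{onejump}. Let $E_N=\bigcup_n(-n-1,1-n]\times\{a_n>N\}$, so that $\nu(E_N)\le2\sum_nF(a_n>N)\to0$ as $N\to\infty$. On $\{\mu(E_N)=0\}$, the variable $G(\widetilde Y_t)$ is at most $G(Y_t^0)$ times the product of $CG(z_t)$ over the points of $\mu$ in $D_t\setminus E_N$. Hence, for $t\in[0,1]$,
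\[
\E\big[G(\widetilde Y_t);\,\mu(E_N)=0\big]\le\E[G(Y^0_0)]\exp\Big(C\sum_n\int a_n\1_{\{a_n\le N\}}\,dF\Big)<\infty .
\]
Integrating over $t$ and letting $N\to\infty$ proves sufficiency.

Conversely, assume that $\Gamma=\int_0^2G(\widetilde Y_t)\,dt<\infty$ almost surely, and put $a=\int_0^2G(z_t)\1_{D_t}dt$. Let $0\le q\le a$ be a bounded function of $(s,x)$ with $0<\nu(q>0)<\infty$. Write $q=\int_0^2w_t\,dt$ with $0\le w_t\le G(z_t)\1_{D_t}$. Choose $M$ such that $p=e^{-\nu(D_0)}\P(|Y_0^0|\le M)>0$, and let
\[
S=\int_0^2\1_{\{\mu(D_t)=1,\ |Y^0_t|\le M\}}\Big(\int w_t\,d\mu\Big)dt .
\]
Then $\E S=p\,\nu(q)$ and $S\le\int q\,d\mu$. Submultiplicativity gives $S\le C'\Gamma$, with $C'$ independent of $q$. By the Paley--Zygmund inequality,
\[
\P\Big(C'\Gamma\ge\frac p2\,\nu(q)\Big)\ge\frac{p^2}4\,\frac{\nu(q)^2}{\nu(q)^2+\nu(q^2)} .
\]
Take $q=N\1_E$ with $E\subseteq\{a=\infty\}$ and let $N\to\infty$. This shows that $a<\infty$ $\nu$-a.e. Letting $q\uparrow a\wedge1$ shows that $\nu(a\wedge1)<\infty$. Since $a(s,x)\ge a_n(x)$ for $s\in[-n,1-n]$, condition \eqref{onejump} follows.
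\end{proof}

Decompositions of the following kind are studied in \cite{BP,BR}. We need one that is free of assumptions on $F$.

\begin{lemma}\label{derivative}
Let $\varphi$ be absolutely continuous with $\varphi(0)=1$. The process $V=X-X_0-L$ has absolutely continuous paths if and only if $\mathscr N(k)<\infty$ and $\widetilde Y$ has locally integrable paths. In that case $V'=\widetilde Y+b_*$ for a constant $b_*$.
\end{lemma}

\begin{proof}
We have $n(V_{t+1/n}-V_t)=\int k_n(t-s)\,dL_s$, where $k_n(u)=n\int_u^{u+1/n}k\to k(u)$ for a.e.\ $u$. If $V$ is absolutely continuous, these variables converge to $V'_t$ almost surely, for a.e.\ $t$. The convergence criterion for infinitely divisible laws \cite[Theorem~8.7]{Sa} gives $\mathscr N(k_n-k_m)\to0$. By Fatou's lemma, $\mathscr N(k_n-k)\to0$ and $\mathscr N(k)<\infty$. By the same criterion, $\widetilde Y_t-\int k_n(t-s)\,dL_s$ tends to zero in probability after a deterministic centring. Thus $V_t'-\widetilde Y_t$ is a constant, and by stationarity it does not depend on $t$.

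For the converse consider $V_t-\int_0^t\widetilde Y_s\,ds$. The Brownian terms cancel by the stochastic Fubini theorem, and inserting a point into $\mu$ leaves the variable unchanged. It is therefore deterministic. It is measurable in $t$, and additive in $t$ by stationarity, hence of the form $b_*t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)]
The first two implications are standard, so assume (iii). By \cite[Theorem~2.6]{TS} there is a strictly positive local martingale $Z$ such that $Z(X-X_0)$ is a $\sigma$-martingale. By the martingale representation theorem \cite[III.4.34]{JS}, $Z/Z_0$ has the form \eqref{density}, with $\lambda>0$ and
\begin{equation}\label{hellinger}
\int_0^T\Big(c\beta_t^2+\int(1-\sqrt{\lambda_t})^2dF\Big)dt<\infty\quad\text{a.s.}
\end{equation}
The same theorem shows that $\sigma$-martingales jump only when $L$ does. Hence this is true of $X$. By stationarity, $X$ is a semimartingale on all of $\R_+$.

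\emph{Step 1: $V=X-X_0-\varphi(0)L$ is continuous and of finite variation.}
Suppose that $F\ne0$. Inserting a point $(s,x)$ with $s>0$ turns $X$ into $X+x\varphi(\cdot-s)$, and both processes have c\`adl\`ag versions. So $\varphi$ has a c\`adl\`ag version. For a.e.\ $s$ the process $X$ is almost surely continuous at $s$, and the new path then has the jump $x\varphi(0)$ there. By the Mecke formula, $\Delta X=\varphi(0)\Delta L$ at all jump times of $L$. Hence $V$ is continuous.

Suppose that $c>0$, and let $X^c_t=\int\varphi(t-s)\,dL_s^c$. The process $L-2L^c$ has the same law and filtration as $L$. Hence $X-2X^c$ is a semimartingale, and so is $X^c$. By Knight's theorem \cite[Theorem~6.5]{Kn}, $\varphi$ is absolutely continuous with $\varphi'\in L^2$, and then $X^c-\varphi(0)L^c$ is absolutely continuous. If $c=0$, put $X^c=0$.

The semimartingale $X-X^c$ is adapted to the filtration of $\mu$, in which all local martingales are purely discontinuous. Its quadratic variation therefore has no continuous part. So in every case $V$ is a continuous semimartingale with zero quadratic variation.

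\emph{Step 2: The drift.}
Localize $Z$, and combine Girsanov's theorem with the drift condition for $\sigma$-martingales \cite[Lemma~3.1]{Ka}. This gives $V=\varphi(0)\int_0^\cdot Y_t\,dt$, where
\[
Y_t=-b-c\beta_t-\int\big(x\lambda_t(x)-h(x)\big)F(dx)
\]
if $\varphi(0)\ne0$, and it gives $V=0$ if $\varphi(0)=0$. In the latter case $X$ is constant in time, which forces $\varphi=0$ a.e. Hence $\varphi(0)\neq0$. If $F\ne0$, inserting $(s,x)$ adds $x(\varphi(\cdot-s)-\varphi(0))\1_{[s,\infty)}$ to $V$ and preserves absolute continuity. So $\varphi$ is absolutely continuous in this case too.

For $\theta\in\Theta$, the L\'evy--Khintchine formula gives
\[
\theta Y_t-\psi(\theta)=-c\theta\beta_t-\frac{c\theta^2}2+\int\big(1-e^{-\theta x}-\theta x\lambda_t\big)dF\le\frac{c\beta_t^2}2+4\int(1-\sqrt{\lambda_t})^2dF .
\]
Here we used that $\sup_{z\ge0}(1-e^{-z}-z\lambda)$ vanishes for $\lambda\ge1$, and equals $1-\lambda+\lambda\log\lambda\le(1-\lambda)^2$ for $\lambda<1$.

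The maximum in \eqref{rate} can fail to be attained only if $L$ has bounded variation and jumps of one sign, say positive. With $b_0=b-\int h\,dF$, it is then attained for all $y<-b_0$, and $Y_t=-b_0-\int x\lambda_t\,dF<-b_0$. Thus \eqref{criterion} follows from \eqref{hellinger}.
\end{proof}

We now prepare the proof of (iv)$\Rightarrow$(i). Assume (iv) and, without loss of generality, $\varphi(0)=1$. By stationarity, \eqref{criterion} holds on $[0,2T]$. The case $F=0$ will follow from Theorem~\ref{Gauss}, so let $F\ne0$. After a change of sign we can fix a compact set $A\subset(0,\infty)$ with $F(A)>0$. We call $F$ \emph{one-sided} if $F((-\infty,0))=0$. In that case $I$ is nondecreasing.

\begin{lemma}\label{slack}
If $F$ is one-sided, and $c>0$ or $k^+$ is not a null function, then
\begin{equation}\label{shift}
\int_0^{2T}I(Y_t+a)\,dt<\infty\quad\text{a.s. for every }a>0 .
\end{equation}
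In particular, $I$ is finite and $L$ has unbounded variation.
\end{lemma}

\begin{proof}
If $c>0$, then $1+I(y)\asymp1+(y^+)^2$ and the claim is clear. Otherwise choose $\ell,\eta>0$ such that $\{s\le\ell:k(s)>\eta\}$ has positive measure, and $N$ such that $N\eta\min A\ge a$. Insert $N$ independent points $(s_i,x_i)$ with law proportional to $\nu$ on $[-\ell,2T]\times A$. By Lemma~\ref{derivative} this turns $Y$ into $Y+a+R$, where $R_t=\sum_ix_ik(t-s_i)-a$. So $\int_0^{2T}I(Y_t+a+R_t)\,dt<\infty$ almost surely. As $\P(R_t\ge0)$ is bounded away from zero on $[0,2T]$, Lemma~\ref{decouple} applies.
\end{proof}

Next we normalize the problem. By an equivalent change of measure, replace the L\'evy measure on the time interval $(0,2T]$ by $(1\wedge x^{-2})F(dx)$. Then $L$ is square integrable there. This changes $\psi$ by a bounded function, so $I$ keeps its domain and changes by a bounded function. Next move the mean of $L$ into $Y$, which translates $Y$ and $I$ by the same amount. We keep the notation $\P,L,F,Y,\psi,I$. Now $L$ is centred, and \eqref{criterion} and \eqref{shift} are unaffected. Moreover,
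\begin{equation}\label{K}
\int_0^{2T}\Big(|k(t)|+ck(t)^2+\int|xk(t)|\wedge(xk(t))^2\,F(dx)\Big)dt<\infty .
\end{equation}
For $|x|>1$ this is clear. For $|x|\le1$ it follows from Lemmas~\ref{derivative} and~\ref{paths} with $G(y)=1+|y|$, since each $a_n$ is then bounded on $[-1,1]$.

By \eqref{L1} and \eqref{K}, the variables $U_t=\int_0^tk(t-s)\,dL_s$, $t\le2T$, are bounded in $L^1$. By Lemma~\ref{derivative},
\[
Y=g+U
\]
for an $\F_0$-measurable random element $g$ of $L^1[0,2T]$. A further equivalent change of measure, with an $\F_0$-measurable density, gives $\E[X_0^2+\|g\|_1]<\infty$.

Since $Y$ was stationary under the original measure, the laws of $g_t=Y_t-U_t$ are tight, outside a null set of $t$. Also, $g$ and $U$ are independent. Lemma~\ref{decouple}, with $R=g+a'$ and $a'$ large, therefore shows that for one-sided $F$ condition \eqref{shift} implies
\begin{equation}\label{shiftU}
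\int_0^TI(U_t+a)\,dt<\infty\quad\text{a.s. for every }a>0 .
\end{equation}

If $F$ is one-sided, put $m_\infty=\psi'(\infty)\in(0,\infty]$, so that $\{I<\infty\}=(-\infty,m_\infty)$. For $y<m_\infty$ let $\theta=\theta(y)\ge0$ solve $\psi'(\theta)=c\theta+\int x(1-e^{-\theta x})\,dF=y^+$. Then
\begin{equation}\label{entropy}
2I(y)=c\theta^2+2\int(1-e^{-\theta x}-\theta xe^{-\theta x})\,dF\ge c\theta^2+\int(1-e^{-\theta x})^2dF .
\end{equation}

\begin{lemma}\label{apriori}
There is a constant $C$ such that every bounded control on $[0,2T]$, with measure $\Q$, satisfies
\[
\E_\Q\int_0^{2T}v_t\,dt\le C\Big(1+\E_\Q\int_0^{2T}(v_t-3|Y_t|)^+dt\Big).
\]
\end{lemma}

\begin{proof}
The function $f(t)=\E_\Q v_t$ is integrable. Decompose $L$ under $\Q$ into its drift, its Brownian part and its compensated jumps. By \eqref{K},
\[
\E_\Q\int_0^t\!\!\int\big(|xk(t-s)|\wedge(xk(t-s))^2\big)\lambda_s(x)\,F(dx)\,ds\le C+(|k|*f)(t).
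\]
Hence \eqref{L1} gives $\E_\Q|U_t|\le C+4(|k|*f)(t)$ for a.e.\ $t$. Therefore
\[
f(t)\le C+3\E|g_t|+\E_\Q(v_t-3|Y_t|)^++12(|k|*f)(t),
\]
and Gronwall's inequality finishes the proof.
\end{proof}

Estimates of this type under localized measures underlie the Bene\v s method, see \cite{KL,BO}. They suffice when the cost is linear in the size. The next two lemmas deal with superlinear costs, and they are the core of the argument.

A \emph{model} is any filtered probability space with time set $[0,T]$ that carries a centred L\'evy process $L$ with the characteristics $(c,F)$ and an $\F_0$-measurable $g\in L^1[0,T]$. In a model we write $\P$ for the probability and put $Y=g+U$, with the same kernel $k$. A control is \emph{balanced up to} a stopping time $\tau$ if it is bounded, has drift $-Y$ on $[0,\tau]$, and is neutral after $\tau$.

\begin{lemma}\label{stageA}
Let $F$ be one-sided, let $L$ have unbounded variation, and assume \eqref{shiftU}. For every $\gamma>0$ there is $\delta\in(0,T]$ with the following property. In every model with $\int_0^TI(Y_t+a)\,dt<\infty$ a.s.\ for all $a$, there are a stopping time $\tau\le\delta$ and a control balanced up to $\tau$ such that $\lambda\le1$ off $A$,
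\[
\int_0^\tau(v_t-3|Y_t|)^+dt\le2\gamma\qquad\text{and}\qquad\Q\big(\tau<\delta,\ \mu((0,\tau]\times A)=0\big)\le\tfrac14 .
\]
\end{lemma}

\begin{proof}
We take $\delta$ so small that $\int_0^\delta|k|\le1/2$. It will be decreased below. The constants $n,K,N$ will be chosen after $\delta$ and may depend on the model.

\emph{Step 1: A control that is known at time zero.}
Let $u$ solve $u=(g-k*u)^+\wedge n$ on $[0,\delta]$. Put $\bar y=g-k*u$ and $U^0=Y-\bar y$. Since $|k*u|\le n/2$,
\begin{equation}\label{ubounds}
u\le\bar y^+,\qquad\bar y-u\le(g-n/2)^+,\qquad|\bar y-g|\le n .
\end{equation}
If $c>0$, let $(\beta^0,\lambda^0)=(-u/c,1)$. If $c=0$, then $\int_0^1x\,dF=\infty$. So there is a compact $B\subset(0,\min A)$ with $m_B\ge2n$ and $n\,\theta(K+1)\max B\le1$, and we let $(\beta^0,\lambda^0)=(0,1-u\1_B/m_B)$. In both cases the control is bounded and $\F_0$-measurable, and its drift is $-u$. Let $\Q^0$ be its measure.

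\emph{Step 2: The correction.}
Let $\vartheta_t\ge0$ solve
\[
c\vartheta+\int x(1-e^{-\vartheta x})\lambda^0_t\,dF=(Y_t-u_t)^+,
\]
and put
\[
\beta=\beta^0-\vartheta,\qquad\lambda^1=\lambda^0e^{-\vartheta x},\qquad\lambda=\lambda^1+(u-Y)^+\1_A/m_A .
\]
The control $(\beta,\lambda)$ has drift $-Y$. By \eqref{ubounds}, its size satisfies $v\le u+|Y-u|\le3|Y|+2|U^0|$.

We claim that $\vartheta\le\theta(Y)$, and that $\vartheta\le\theta(Y-u+1)$ when $Y\le K$. If $c>0$, then $\vartheta=\theta(Y-u)$ and both claims are clear. Let $c=0$. For $\theta=\theta(Y)$,
\[
u+\int x(1-e^{-\theta x})\lambda^0dF=\int x(1-\lambda^0e^{-\theta x})\,dF\ge Y^+ .
\]
For $\theta=\theta(Y-u+1)$ and $Y\le K$,
\[
\int x(1-e^{-\theta x})\lambda^0dF\ge\psi'(\theta)-n\theta\max B\ge Y-u .
\]
This proves the claim. Put $I_K(y)=I(y)\1_{\{y>K\}}$ and
\[
J(t,z)=I\big(z+1+(g_t-n/2)^+\big)+I_K(z+g_t+n).
\]
By the claim, \eqref{entropy} and \eqref{ubounds}, the integrand in \eqref{compare} for $(\beta,\lambda^1)$ and $(\beta^0,\lambda^0)$ is at most $2J(t,U^0_t)$.

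Put $\tau=0$ if $\|g\|_1>N$, and otherwise
\[
\tau=\delta\wedge\inf\Big\{t:\int_0^tJ(s,U^0_s)\,ds\ge1\ \text{ or }\ \int_0^t|U_s^0|\,ds\ge\gamma\Big\}.
\]
Stopped at $\tau$, the controls $(\beta,\lambda)$ and $(\beta,\lambda^1)$ are bounded. Let $\Q$ and $\Q^1$ be their measures. On $\{\mu((0,\tau]\times A)=0\}$ the extra intensity on $A$ only decreases the density \eqref{density}. So by \eqref{compare},
\[
\Q\big(\tau<\delta,\ \mu((0,\tau]\times A)=0\big)\le\Q^1(\tau<\delta)\le e\,\Q^0(\tau<\delta)^{1/2}.
\]

\emph{Step 3: $\Q^0(\tau<\delta)$ can be made arbitrarily small.}
Work under $\Q^0$, conditionally on $\F_0$. Then $U_t^0$ is the integral of $k(t-\cdot)$ with respect to a centred process with independent increments and characteristics $(c,\lambda^0_sF)$. On an extension of the space, let $R_t$ be the corresponding integral for an independent centred process with characteristics $(0,(1-\lambda_s^0)F)$. Then $U^0+R$ has the law that $U$ has under $\P$.

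By \eqref{L1} and \eqref{K}, the conditional means of $|U^0_t|$ and $|R_t|$ are at most a constant $C_1$ that depends only on $(c,F,k,T)$. Apply Lemma~\ref{decouple} to $U^0$ and $R+2C_1$ with $p=1/2$, and integrate over $\F_0$. This gives
\[
\Q^0(\tau<\delta)\le\P(\|g\|_1>N)+\frac{C_1\delta}\gamma+4\,\P\Big(\int_0^\delta J(t,U_t+2C_1)\,dt>\frac15\Big).
\]
With $a=2C_1+1$ we have
\[
J(t,U_t+2C_1)\le I(U_t+a)+I(Y_t+a)\1_{\{g_t>n/2\}}+I_K(Y_t+n+a).
\]
By \eqref{shiftU}, the integral of the first term is small in probability when $\delta$ is small, and its law does not depend on the model. Fix such a $\delta$, with $C_1\delta/\gamma$ small as well. By dominated convergence, the integral of the second term tends to zero as $n\to\infty$. For fixed $n$, that of the third tends to zero as $K\to\infty$. Finally take $N$ large.
\end{proof}

If $c=0$ and $k\le0$, Lemma~\ref{slack} is not available. In this case, however, extra jumps can only lower $Y$. We use this to replace all jumps above a small level by much smaller ones.

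\begin{lemma}\label{stageB}
Let $c=0$ and let $F$ be one-sided and infinite. Suppose that $\kappa=-k\ge0$ and that $\int_0^t\kappa>0$ for all $t>0$. In every model with $\int_0^TI(Y_t)\,dt<\infty$ a.s., there are a stopping time $\tau\le T$ and a control balanced up to $\tau$ such that
\[
\int_0^\tau\!\!\int x^2(\lambda_t-1)^+dF\,dt\le1\qquad\text{and}\qquad\Q(\tau<T)\le\tfrac14 .
\]
\end{lemma}

\begin{proof}
As $F$ is infinite, \eqref{entropy} shows that $I$ is a convex increasing bijection from $[0,m_\infty)$ onto $[0,\infty)$. For $y<m_\infty$ define $w(y)>0$ by $I(y+w(y))=I(y)+1$, and put $w(y)=0$ for $y\ge m_\infty$. By convexity, $w$ is $1$-Lipschitz. For $t_0\in(0,T)$ and $\eps>0$, let $m(\eps)=\int_{\{x>\eps\}}x\,dF$ and define
\[
\begin{array}{llll}
\chi_t(x)=1,&W(t,y)=w(y),&J(t,y)=I(y)+1&\text{if }t\le t_0,\\[3pt]
\chi_t(x)=\1_{\{x\le\eps\}},&W(t,y)=(m(\eps)-y)^+,&J(t,y)=I(y)\1_{\{y\ge m(\eps)\}}&\text{if }t>t_0 .
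\end{array}
\]
Let
\[
Z^\eps_t=Y_t+\sum_{t_0<s\le t}\kappa(t-s)\Delta L_s\1_{\{\Delta L_s>\eps\}} .
\]
This is the process $Y$ computed from $g$ and the reduced configuration $\chi\mu$. The deleted region has finite $\nu$-measure, so $\int_0^TI(Z_t^\eps)\,dt<\infty$ almost surely. Let $\bar Y$ solve
\begin{equation}\label{ideal}
\bar Y=Z^\eps-\kappa*W(\cdot,\bar Y).
\end{equation}

\emph{Step 1: For suitable $t_0$ and $\eps$, the integral $\int_0^TJ(t,\bar Y_t)\,dt$ is arbitrarily small in probability.}
On $[0,t_0]$ the process $\bar Y$ does not depend on $\eps$, and $\bar Y\le Y$. So the integral over $[0,t_0]$ is small when $t_0$ is small. Fix $t_0$. We show that
\begin{equation}\label{claim}
\int_{t_0}^TI(\bar Y_t)\1_{\{\bar Y_t\ge m(\eps)\}}\,dt\to0\quad\text{in probability as }\eps\to0 .
\end{equation}
For $t\in[t_0,T]$ write $(\kappa\star f)(t)=\int_{t_0}^t\kappa(t-s)f(s)\,ds$, and put
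\[
K=\kappa\star1,\qquad D_t=\int_0^{t_0}\kappa(t-s)\big(w(\bar Y_s)\wedge1\big)ds .
\]
The process $D\ge0$ is continuous and does not depend on $\eps$. Since $\bar Y<m_\infty$ a.e., we have $D_{t_0}>0$. By \eqref{ideal},
\begin{equation}\label{idealineq}
\bar Y\le Z^\eps-D-\kappa\star(m(\eps)-\bar Y)^+\qquad\text{on }(t_0,T].
\end{equation}

\emph{Suppose first that $m_\infty<\infty$.} Put $z=m(\eps)-\bar Y$ and $e_\eps=m_\infty-m(\eps)$, so that $e_\eps\to0$. As $Z^\eps<m_\infty$ a.e., \eqref{idealineq} gives $z\ge D-e_\eps+\kappa\star z$. Hence
\[
z\ge z^0-e_\eps(1+\|r\|_1),\qquad z^0=D+r\star D,
\]
where $r$ is the resolvent of $\kappa$. The function $z^0$ is continuous, is positive at $t_0$, and solves $z^0=D+\kappa\star z^0$. It has no first zero, because $\kappa\star z^0$ would be positive there. So, almost surely, $z>0$ a.e.\ on $(t_0,T]$ for all small $\eps$. This gives \eqref{claim}.

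\emph{Suppose now that $m_\infty=\infty$.} Let
\[
H^\eps_t=Z_t^\eps-m(\eps)K_t=g_t-\int_0^{t_0}\kappa(t-s)\,dL_s-\int_{t_0}^t\!\int_{\{x\le\eps\}}x\kappa(t-s)\,(\mu-\nu)(ds,dx).
\]
For $\eps<\eps'$ the process $R=H^{\eps'}-H^\eps$ is independent of $H^\eps$. Let $\gamma>0$. By \eqref{L1} and \eqref{K}, if $\eps'$ is small enough then $\E|R_t|\le\gamma/2$ for all $t$ and all $\eps<\eps'$. Lemma~\ref{decouple}, applied with $R+\gamma$, then gives
\begin{equation}\label{average}
\P\Big(\int_{t_0}^TJ_0\big(H_t^\eps+m(\eps')K_t-\gamma\big)dt>4a\Big)\le4\,\P\Big(\int_{t_0}^TJ_0(Z_t^{\eps'})\,dt>a\Big)
\end{equation}
for all $a>0$ and all nondecreasing $J_0\ge0$. In particular, $\int_{t_0}^TI(H^\eps_t-1)\,dt$ is bounded in probability as $\eps\to0$.

Put $f=\kappa\star\bar Y^+$. By \eqref{idealineq},
\begin{equation}\label{Ybound}
\bar Y\le H^\eps-D+\kappa\star(\bar Y\wedge m(\eps))\le H^\eps-D+f .
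\end{equation}
Hence $f\le\kappa\star(H^\eps)^++\kappa\star f$. For $\theta>0$, the definition of $I$ gives $\theta\kappa\,(H^\eps-1)^+\le\psi(\theta\kappa)+I(H^\eps-1)$. Together with Gronwall's inequality this yields, for a.e.\ $t$,
\begin{equation}\label{young}
f(t)\le(1+\|r\|_1)\Big(K_t+\frac1\theta\int_0^{t-t_0}\psi(\theta\kappa(s))\,ds+\frac1\theta\int_{t_0}^TI(H_s^\eps-1)\,ds\Big).
\end{equation}
The function $\psi(\theta\kappa)$ is integrable by \eqref{K}.

Let $\eta>0$. Choose $\gamma>0$ such that $D\ge2\gamma$ on a fixed right neighbourhood of $t_0$ with probability at least $1-\eta/2$. In \eqref{young} choose first $\theta$ large and then $t_1>t_0$ close to $t_0$. We obtain a constant $M$ such that, for each small $\eps$, with probability at least $1-\eta$,
\[
D\ge2\gamma\ \text{ and }\ f\le\gamma\ \text{ on }[t_0,t_1],\qquad f\le M\ \text{ on }[t_0,T].
\]
Since $K_{t_1}>0$, we can take $\eps'$ so small that \eqref{average} holds and $m(\eps')K_{t_1}\ge M+\gamma$. On the event just described, \eqref{Ybound} gives
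\[
\bar Y\le H^\eps+m(\eps')K-\gamma\qquad\text{on }(t_0,T].
\]
Now use \eqref{average} with $J_0(y)=I(y)\1_{\{y\ge m(\eps)\}}$. Its right-hand side tends to zero as $\eps\to0$, because $m(\eps)\to\infty$. As $\eta$ was arbitrary, \eqref{claim} follows.

\emph{Step 2: The control.}
Fix $t_0$ and $\eps$. Let $N$ be large, and let $B\subset(0,\eps)$ be compact with $F(B)>0$. Since $F$ is infinite, $\max B$ can be taken arbitrarily small. For $t\le t_0$ put $\vartheta_t=\theta(Y_t+w(Y_t))$. For $t>t_0$ let $\vartheta_t\ge0$ solve
\[
\int_{\{x\le\eps\}}x(1-e^{-\vartheta x})\,dF=(Y_t-m(\eps))^+ .
\]
A solution exists and is at most $\theta(Y_t)$. Define
\[
\lambda^0_t=\chi_t+W(t,Y_t)\frac{\1_B}{m_B},\qquad\lambda_t=\chi_te^{-\vartheta_tx}+W(t,Y_t)\frac{\1_B}{m_B}.
\]
The control $\lambda$ has drift $-Y$. By \eqref{entropy}, the integrand in \eqref{compare} is at most $2J(t,Y_t)$. Stop both controls at
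\[
\tau=T\wedge\inf\Big\{t:\int_0^tJ(s,Y_s)\,ds\ge1\ \text{ or }\ \int_0^t|Y_s|\,ds\ge N\Big\}.
\]
Then $\int_0^\tau W(t,Y_t)\,dt\le N'$ for a constant $N'$ independent of $B$, and both controls are bounded. Let $\Q^0$ and $\Q$ be their measures. The first assertion of the lemma holds once $N'\max B\le1$. By \eqref{compare}, it remains to make $\Q^0(\tau<T)$ small.

\emph{Step 3: The limit $\max B\to0$.}
Work under $\Q^0$, and use independent uniform marks to retain each point $(t,x)$ of $\mu$ with probability $\chi_t(x)/\lambda^0_t(x)$. The retained points have the deterministic compensator $\chi\nu$. So they form a Poisson measure independent of $\F_0$, see \cite[II.4.8]{JS}. Compute $Z^\eps$ and $\bar Y$ from $g$ and these points. Their joint law is that of Step~1, whatever $N$ and $B$ are.

Let $S_t$ be the sum of the other jumps up to time $t\wedge\tau$. On $[0,\tau]$ we have $Y=Z^\eps-\kappa*dS\le Z^\eps$. The martingale $\widetilde S=S-\int_0^{\cdot\wedge\tau}W(t,Y_t)\,dt$ has second moment at most $N'\max B$ and expected total variation at most $2N'$. Splitting $\kappa$ at a level $q$ gives
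\[
\E_{\Q^0}\|\kappa*d\widetilde S\|_1\le Tq\sqrt{N'\max B}+2N'\|(\kappa-q)^+\|_1 .
\]
Hence the left-hand side tends to zero with $\max B$. Since $W(t,\cdot)$ is $1$-Lipschitz, \eqref{ideal} gives $|Y-\bar Y|\le|\kappa*d\widetilde S|+\kappa*|Y-\bar Y|$ on $[0,\tau]$. Thus $\int_0^\tau|Y_t-\bar Y_t|\,dt\to0$ in probability.

For $\gamma>0$ and $t\le\tau$,
\[
J(t,Y_t)\le J\big(t,(\bar Y_t+\gamma)\wedge Z^\eps_t\big)+J(t,Z_t^\eps)\1_{\{|Y_t-\bar Y_t|>\gamma\}} .
\]
The process $J(\cdot,Z^\eps)$ has integrable paths and a fixed law. So the integral of the last term over $[0,\tau]$ tends to zero in probability with $\max B$. As $J(t,\cdot)$ is right-continuous, the integral of the first term over $[0,T]$ decreases to $\int_0^TJ(t,\bar Y_t)\,dt$ when $\gamma\downarrow0$. Consequently,
\[
\limsup_{\max B\to0}\Q^0(\tau<T)\le\P\Big(\int_0^TJ(t,\bar Y_t)\,dt\ge\frac12\Big)+\P\big(\|\bar Y\|_1\ge N-1\big).
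\]
The first term is made small by Step~1, and the second by then choosing $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (iv)$\Rightarrow$(i)]
If $F=0$, then $k\in L^2$ by Lemma~\ref{derivative}, and the drift of $L$ only adds a constant to $X$. Theorem~\ref{Gauss} gives an EMM, under which $X-X_0$ is a Brownian motion. Multiplying its density by a multiple of $e^{-X_0^2}$ gives (i). So let $F\neq0$, with the normalizations made above.

\emph{Step 1: The basic control.}
If $F$ is one-sided, put
\[
\beta=-\theta(Y),\qquad\lambda=e^{-\theta(Y)x}+Y^-\1_A/m_A .
\]
Otherwise choose a compact $A'\subset(-\infty,0)$ with $F(A')>0$, and put $\beta=0$ and $\lambda=1+Y^-\1_A/m_A+Y^+\1_{A'}/m_{A'}$. The exponential factor is an Esscher transform, and raising the intensity on a bounded set is the device used in \cite{BNP}.

This \emph{basic control} has $\lambda>0$, drift $-Y$ and size $|Y|$. By \eqref{entropy}, its cost grows at a rate of at most $C(|Y_t|+I(Y_t))$. Let $\rho_n$ be the minimum of $T$ and the time at which the cost reaches $n$. Then $\P(\rho_n=T)\to1$.

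\emph{Step 2: Reduction to a sequence of stages.}
Fix $n$. In Step~3 we construct stopping times $\rho_n=\sigma_0\le\sigma_1\le\dots\le2T$, with $\sigma_{j+1}=\sigma_j$ on $\{\sigma_j\ge T\}$, and controls $(\beta^j,\lambda^j)$ balanced up to $\sigma_j$. The first is the basic control stopped at $\rho_n$, and the controls with indices $j$ and $j+1$ agree up to $\sigma_j$. Their measures $\Q^j$ will satisfy
\begin{equation}\label{goal}
p_j:=\Q^j(\sigma_j<T)\to0,\qquad\sup_j\E_{\Q^j}\int_0^{2T}\!\!\int x^2(\lambda^j_t-1)^+dF\,dt<\infty .
\end{equation}

Let us see that this suffices. For $l>j$ the densities of $\Q^l$ and $\Q^j$ agree on $\{\sigma_j\ge T\}$, and both measures give mass $p_j$ to the complement. So $\Q^j$ converges in total variation to a probability $\Q_n\ll\P$, which agrees with $\Q^j$ on $\F_{\sigma_j}$. By \eqref{goal}, the stopped processes $X^{\sigma_j\wedge T}$ are $\Q_n$-martingales, bounded in $L^2$ uniformly in $j$. They coincide with $X$ on $[0,T]$ with probability at least $1-p_j$. Hence $X$ is a square integrable $\Q_n$-martingale on $[0,T]$.

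On $\F_{\rho_n}$ the measure $\Q_n$ is equivalent to $\P$, since the basic control has $\lambda>0$. Choose weights $q_n>0$ with sum one and $\sum_nq_n\E_{\Q_n}X_T^2<\infty$. Then $X$ is a square integrable martingale under $\sum_nq_n\Q_n$. As $\P(\rho_n=T)\to1$, this measure is equivalent to $\P$ on $\F_T$. Its density on $\F_T$ defines the measure required in (i).

\emph{Step 3: Construction of the stages.}
Suppose that $\sigma_j$ and $\Q^j$ are given and that $p_j>0$. Under $\Q^j(\,\cdot\mid\sigma_j<T)$, the process $L'=L_{\sigma_j+\cdot}-L_{\sigma_j}$ is a centred L\'evy process with characteristics $(c,F)$ in the filtration $(\F_{\sigma_j+t})_{t\le T}$. The stochastic Fubini theorem gives the pathwise identity $\int_0^tU_s\,ds=(k*L)(t)$. It follows that
\[
Y_{\sigma_j+t}=g'_t+\int_0^tk(t-s)\,dL'_s\qquad\text{for a.e. }t\le T,
\]
with an $\F_{\sigma_j}$-measurable $g'\in L^1[0,T]$. We thus have a model. Since $\Q^j\ll\P$, it inherits the integrability in \eqref{criterion}, and that in \eqref{shift} when \eqref{shift} holds. Any control in this model that is balanced up to some $\tau$ continues $(\beta^j,\lambda^j)$ up to $\sigma_{j+1}=\sigma_j+\tau$. We distinguish four cases.

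\emph{Case 1: $F$ is not one-sided, or $c=0$ and $F$ is finite.}
Use the basic control, with $\sigma_j=\rho_{n+j}$. Here $I$ is bounded on its domain, so the cost grows at a rate of at most $C(1+v_t)$. By Lemma~\ref{apriori}, the expected cost under $\Q^j$ is bounded in $j$. Hence $p_j\le C/(n+j)$. The second part of \eqref{goal} holds because $\int x^2(\lambda_t-1)^+dF\le Cv_t$.

In the remaining cases $F$ is one-sided.

\emph{Case 2: $c>0$, or $k^+$ is not a null function.}
By Lemma~\ref{slack} and \eqref{shiftU}, we may apply Lemma~\ref{stageA} at every stage, always with the same $\gamma$ and $\delta$. Let $s_l=\sum_{j<l}p_j$. This is the expected number, under $\Q^l$, of the first $l$ stages that begin before $T$. At most $T/\delta+1$ of these stages have length $\delta$. At most $\mu((0,2T]\times A)$ of them contain a jump in $A$. The expected number of the others is at most $s_l/4$. By Lemmas~\ref{apriori} and~\ref{stageA},
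\[
\E_{\Q^l}\,\mu((0,2T]\times A)\le2TF(A)+\frac1{\min A}\,\E_{\Q^l}\int_0^{2T}v_t\,dt\le C_2(1+\gamma s_l),
\]
where $C_2$ does not depend on $\gamma$, $\delta$ or $l$. Take $\gamma=1/(4C_2)$. Then $s_l\le T/\delta+1+C_2+s_l/2$. So $\sum_jp_j<\infty$, and $\E_{\Q^l}\int v_t\,dt$ is bounded in $l$. Since $\lambda^l\le1$ off $A$, we obtain \eqref{goal}.

\emph{Case 3: $c=0$, $F$ is infinite, $k\le0$, and $\int_0^t|k|>0$ for all $t>0$.}
Apply Lemma~\ref{stageB} at every stage. Then $p_{j+1}\le p_j/4$, and the expectations in \eqref{goal} are at most $n\max A+\sum_jp_j$.

\emph{Case 4: $k=0$ a.e.\ on $[0,\delta]$ for some $\delta\in(0,T]$.}
In each model, $Y$ is then $\F_0$-measurable on $[0,\delta]$. So is the cost of the basic control on this interval, which is finite. Choose a level that this cost exceeds with probability at most $1/4$. Put $\tau=0$ if the level is exceeded, and otherwise use the basic control up to $\tau=\delta$. Counting stages as in Case~2 gives $s_l\le T/\delta+1+s_l/4$. The second part of \eqref{goal} follows from Lemma~\ref{apriori}, as in Case~1.

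The four cases are exhaustive, which completes the proof.
\end{proof}

For the remaining proofs we return to the original measure and the original triplet.

\begin{proof}[Proof of Theorem~\ref{test}]
The function $G$ is continuous and submultiplicative, so $G(\cdot+b_*)\asymp G$ for every constant $b_*$. Let $\varphi$ be absolutely continuous with $\varphi(0)\ne0$. By Lemma~\ref{derivative}, \eqref{criterion} holds if and only if $\mathscr N(k)<\infty$ and $\int_0^TG(\widetilde Y_t)\,dt<\infty$ almost surely. Now apply Lemma~\ref{paths} and Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{subord}]
If an EMM exists, then (iv) holds, and Lemma~\ref{slack} shows that $k\le0$ a.e.

Conversely, let $\varphi$ be absolutely continuous and monotone. As $\mathscr N(\varphi)<\infty$, we have $\varphi(\infty)=0$. So we may take $\varphi(0)=1$, and then $\kappa=-\varphi'\ge0$ has integral one. Write $L_t=S_t+b_0t$, where $S$ is a driftless subordinator. The function
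\[
s\mapsto\varphi(t-s)-\varphi(-s)=\1_{(0,t]}(s)-\int_0^t\kappa(u-s)\,du
\]
is Lebesgue integrable with integral zero. Its integral with respect to $L$ is therefore an absolutely convergent sum over the jumps of $S$. By Tonelli's theorem,
\[
X_t-X_0=S_t-\int_0^tZ_u\,du,\qquad Z_u=\sum_{s\le u}\kappa(u-s)\Delta S_s .
\]
Let $\Lambda(\theta)=\int(1-e^{-\theta x})\,dF$. Put $I_0(z)=\sup_{\theta\ge0}(\Lambda(\theta)-\theta z)$ for $z>0$, and $I_0(0)=\infty$. Then $Y=-b_0-Z$ and $I(Y)=I_0(Z)$. So an EMM exists if and only if $\int_0^TI_0(Z_t)\,dt<\infty$ almost surely.

If $F$ is finite, $I_0$ is bounded on $(0,\infty)$, and $\P(Z_t=0)=\exp(-F(\R)\operatorname{Leb}(\kappa>0))$. This proves (a).

Let $F$ be infinite, so that $S$ is strictly increasing. If $\kappa$ is bounded away from zero on an interval, then $\inf_{t\in[0,T]}Z_t>0$ almost surely, which suffices. If $\kappa\le K$, the concavity of $\Lambda$ gives
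\[
\E\,e^{-\theta Z_t/K}=\exp\Big(-\int_0^\infty\Lambda(\theta\kappa(s)/K)\,ds\Big)\le e^{-\Lambda(\theta)/K}.
\]
Hence $\P(Z_t\le z)\le e^{-I_0(z)/K}$, and so $\E I_0(Z_t)\le K$. If $L$ is $\alpha$-stable, then $I_0(z)=Cz^{-\alpha/(1-\alpha)}$, and the positive stable variable $Z_t$ has negative moments of all orders. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{stable}]
Part (b) is contained in Theorem~\ref{subord}. For (a), put $p=\alpha/(\alpha-1)$. We have $F(dx)=Cx^{-1-\alpha}dx$ on $(0,\infty)$ and $G(y)\asymp1+|y|+(y^+)^p$, so Theorem~\ref{test} applies. The condition $\mathscr N(k)<\infty$ means that $k\in L^\alpha(\R_+)$. Since $1<\alpha<p$, we then have
\[
\int_0^\infty\!\!\int\Big(|xk(t)|\1_{\{|xk(t)|>1\}}+|xk(t)|^p\1_{\{|xk(t)|\le1\}}\Big)F(dx)\,dt=C\int_0^\infty|k(t)|^\alpha dt<\infty .
\]
In \eqref{onejump} we may therefore replace $a_n(x)$ by $x^pb_n$, where $b_n=\int_n^{n+1}k^+(t)^p\,dt$. Finally, $\int(x^pb_n\wedge1)\,F(dx)=Cb_n^{\alpha/p}=Cb_n^{\alpha-1}$.
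\end{proof}

\end{document}
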